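\documentclass[final]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{remark}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\md}{\mathcal{D}}
\newcommand{\mm}{\mathcal{M}}
\newcommand{\me}{\mathcal{E}}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\fzero}{\mathcal{F}^{0,1}}
\newcommand{\fone}{\dot{\mathcal{F}}^{1,1}}
\newcommand{\ftwo}{\dot{\mathcal{F}}^{2,1}}
\newcommand{\pv}{\operatorname{p.v.}}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}

\title[Muskat problem with viscosity jump: a short proof]{On the Muskat problem with viscosity jump: a short proof of global existence}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The Muskat problem describes the interface between two fluids in a porous medium. Gancedo, Garc\'ia-Ju\'arez, Patel and Strain proved that, for fluids of different densities and viscosities, stable data of explicit medium size in the critical Wiener space give unique global solutions. We give a short proof of their theorem. A Calder\'on identity replaces the implicit system for the vorticity by one scalar equation for the normal velocity. The solution of this equation is majorized by a single rational function, from which all the nonlinear estimates are read off. The argument is the same in 2D and 3D. It recovers the known 2D constant and shows that this constant is also valid in 3D, where it is an improvement whenever the viscosities differ.
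\end{abstract}

\setcounter{tocdepth}{1}
\maketitle
\tableofcontents

\section{Introduction}

An incompressible flow through a porous medium filling $\R^d$, $d=2$ or $3$, obeys Darcy's law
\[
\mu u=-\nabla p-\rho e_d,\qquad \nabla\cdot u=0,
\]
in units where gravity and permeability equal one. In the Muskat problem the viscosity and the density take constant values $\mu^1,\rho^1$ above a graph $x_d=f(\alpha,t)$, $\alpha\in\R^{d-1}$, and constant values $\mu^2,\rho^2$ below it. The graph is transported by $u$. Its motion depends on the fluids only through
\[
A_\mu=\frac{\mu^2-\mu^1}{\mu^2+\mu^1}\in[-1,1],\qquad A_\rho=\frac{\rho^2-\rho^1}{\mu^2+\mu^1}.
\]
We always assume that the heavier fluid lies below, so that $A_\rho>0$. When $A_\mu\neq0$ the velocity of the interface is not an explicit integral of $f$, and an integral equation has to be solved at each time.

Under the Rayleigh--Taylor condition the problem with viscosity jump is locally well posed. See \cite{CCG11,CCG13} for smooth interfaces, \cite{NP20,MP26} for all subcritical Sobolev spaces, and \cite{AMW26} for critical Besov spaces in 2D. Global solutions for small subcritical data were obtained in \cite{SCH04,CGS16}.

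For equal viscosities, global existence under an explicit bound on the scale invariant norm $\int|\xi||\hat f_0|\,d\xi$ goes back to \cite{CCGS13,CCGRS16}. Gancedo, Garc\'ia-Ju\'arez, Patel and Strain \cite{GGPS19} proved such a result for every $A_\mu$, and their theorem is the subject of this paper. A version with a permeability jump is given in \cite{PS26}. H.~Q.~Nguyen \cite{Ngu22} found another approach, based on Littlewood--Paley estimates for the Dirichlet--Neumann operator. It covers the larger space $\dot B^1_{\infty,1}$, but its smallness constant is not explicit, so it does not yield the medium size theorem.

The proof in \cite{GGPS19} solves a coupled system of inequalities for the components of the vorticity, of the Birkhoff--Rott integral and of the gradient of the double layer potential. This is done at two levels of regularity, and again for differences of solutions. Separate $L^2$ estimates are then used to continue the regularized solutions.

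We take the normal velocity as the unknown instead of the vorticity. The contour system turns out to be equivalent to
\begin{equation}\label{idea}
f_t-A_\mu\md^*f_t=-A_\rho\mm f,
\end{equation}
where $\md^*$ is the adjoint of the double layer potential and the right side is the explicit velocity for equal viscosities. This is a scalar equation, no spatial derivative falls on the unknown $f_t$, and the terms that distinguish 3D from 2D have disappeared. Its Neumann series is majorized, on the Fourier side, by
\begin{equation}\label{m}
m(r)=\frac{r(1+r^2)}{1-2|A_\mu|r-r^2}.
\end{equation}
This one fact gives the a priori bound, uniqueness, and the convergence of a frequency truncation, under the condition $m'(r)<2$.

Several ingredients are taken from earlier work. Lemma \ref{expansion} is in substance the Fourier computation of \cite{CCGS13,CCGRS16}, with the sharp angular bound of \cite{GGPS19}; we give a short complete proof. The use of Green's formula for the $L^2$ bound, and of the norm $\int|\hat f|\,d\xi$ for differences, also follows \cite{GGPS19}. Power series in Wiener algebras were applied to interface problems in \cite{DR88,BSW14}, and we write the layer potentials much as in \cite{MP26}. The Calder\'on identity behind \eqref{idea} is classical \cite{HW08}, and an integral equation for the normal velocity was derived in 2D, and solved numerically, by Davidson \cite{Dav84}. Our contribution is the observation that this formulation reduces the theorem of \cite{GGPS19} to the majorant \eqref{m}, together with the better 3D constant that results. Apart from elementary analysis, the only result we quote is the classical jump formula \eqref{jump} on smooth surfaces.

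\section{Formulation of the Contour Equation}\label{formulation}

We write $f(\alpha)=\int\hat f(\xi)e^{i\xi\cdot\alpha}d\xi$, so that products become convolutions. The operator $\Lambda$ has symbol $|\xi|$, and
\[
\|f\|_s=\|f\|_{\dot{\mathcal F}^{s,1}}=\int_{\R^{d-1}}|\xi|^s|\hat f(\xi)|\,d\xi .
\]
For vectors, $|\cdot|$ is the Euclidean norm. Interface functions are real and belong to $\fone\cap L^2$, which is contained in $\fzero$ by the Cauchy--Schwarz inequality.

Let $X(\alpha)=(\alpha,f(\alpha))$ and $E(x)=\gamma x/|x|^d$, with $\gamma=1/\pi$ in 2D and $\gamma=1/(2\pi)$ in 3D. We define an $\R^{d-1}$-valued operator $P=P_f$ and a scalar operator $Q=Q_f$ by
\begin{equation}\label{PQ}
(Ph,Qh)(\alpha)=\lim_{\varepsilon\to0}\int_{\varepsilon<|\beta|<1/\varepsilon}E\big(X(\alpha)-X(\alpha-\beta)\big)\,h(\alpha-\beta)\,d\beta .
\end{equation}
For a vector field $h$ we put $P\cdot h=\sum_jP_jh_j$ and let $Q$ act on each component. The kernels are antisymmetric, so the double layer potential and its adjoint are
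\begin{equation}\label{D}
\md h=Qh-P\cdot(h\nabla f),\qquad \md^*h=\nabla f\cdot Ph-Qh.
\end{equation}
With $v^\perp=(-v_2,v_1)$, we also set
\begin{equation}\label{M}
\mm\Omega=P\cdot\nabla\Omega+\nabla f\cdot Q\nabla\Omega+\nabla^\perp f\cdot P\omega_3,\qquad \omega_3=\nabla^\perp f\cdot\nabla\Omega .
\end{equation}
In 2D all terms containing $\omega_3$ are omitted, here and below. The contour system for $f$ and the potential jump $\Omega$ is
\begin{equation}\label{muskat}
f_t=\tfrac12\mm\Omega,\qquad \Omega=A_\mu\md\Omega-2A_\rho f .
\end{equation}
This is the system of \cite[Section 2]{GGPS19}, where the three terms of $\frac12\mm\Omega$ are called $I_1,I_2,I_3$ and are then regrouped as $-A_\rho\Lambda f+N_1+N_2+N_3$.\footnote{Formulas and constants are quoted from the arXiv version of \cite{GGPS19}. There the 2D term $N_2$ is printed with the opposite sign. We use the sign given by the Biot--Savart law, which agrees with the 3D formula of \cite{GGPS19} and with \cite{AMW26}.}

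By a solution with datum $f_0$ we mean that the second equation holds for almost every $t$, with $\Omega(t)$ in $L^2$ or in $\fzero$, and that $f(t)=f_0+\frac12\int_0^t\mm\Omega\,d\tau$.

\section{Main Results}\label{main}

Put $a=|A_\mu|$. The function \eqref{m} has nonnegative Taylor coefficients,
\[
m(r)=\sum_{n\ge1}m_nr^n=r+2ar^2+(2+4a^2)r^3+\cdots .
\]
Hence
\[
\theta(r)=m'(r)-1=\sum_{n\geq 2}nm_nr^{n-1}
\]
increases from $0$ to $\infty$ between the origin and the positive pole of $m$. We define $c(a)$ as the point of this interval where $\theta=1$.

\begin{thm}[Existence and Uniqueness in 3D and 2D]\label{global}
Let $d=3$ or $d=2$, and suppose that $f_0\in\fone\cap L^2$ has
\[
\|f_0\|_{\fone}<c(|A_\mu|).
\]
Set $\sigma=A_\rho\big(1-\theta(\|f_0\|_{\fone})\big)>0$. For every $T>0$, the system \eqref{muskat} has exactly one solution $f\in L^\infty(0,T;\fone\cap L^2)\cap L^1(0,T;\ftwo)$ with datum $f_0$ that satisfies, for $0\le t\le T$,
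\begin{equation}\label{bounds}
\|f(t)\|_{L^2}\le\|f_0\|_{L^2},\qquad
\|f(t)\|_{\fone}+\sigma\int_0^t\|f(\tau)\|_{\ftwo}\,d\tau\le\|f_0\|_{\fone}.
\end{equation}
This solution is continuous in time with values in $\fone$. It is also the only solution in the above spaces with this continuity and this datum.
\end{thm}

The next statement shows that Theorem \ref{global} contains Theorems 1 and 2 of \cite{GGPS19}. It plays no role in the proof of Theorem \ref{global}.

\begin{prop}[Size of the Constant]\label{size}
The number $c(a)$ is the 2D constant of \cite{GGPS19}. The 3D constant $k(a)$ of that paper satisfies $k(0)=c(0)$ and $k(a)<c(a)$ for $0<a\le1$.
\end{prop}

Numerically, $c(0)\approx0.362606$ and $c(1)\approx0.128267$, whereas $k(1)\approx0.080604$.

In Section \ref{secPQ} we expand $P$ and $Q$ in powers of $f$. In Section \ref{secnormal} we derive \eqref{idea}, and with it the sign needed for the $L^2$ bound. Section \ref{secf} contains the majorant and the a priori estimate. Uniqueness and existence follow in Sections \ref{secunique} and \ref{secreg}, and Proposition \ref{size} is checked in Section \ref{secsize}.

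From now on we rescale time so that $A_\rho=1$. The letter $Z$ stands for either $\fzero$ or $L^2$, and $Z^1=\{h\in Z:\nabla h\in Z\}$. In both cases $C_c^\infty$ is dense in $Z^1$. Since $\theta(r)\ge4ar+6r^2$, we have
\begin{equation}\label{range}
\frac{3ar}{1-r^2}<1\qquad\text{for }0\le r\le c(a).
\end{equation}

\section{A Priori Estimates on $P$ and $Q$}\label{secPQ}

We abbreviate $f^\sharp(\xi)=|\xi||\hat f(\xi)|$.

\begin{lemma}\label{expansion}
There are operators $T_n(f_1,\dots,f_n)h$, $n\ge0$, linear in each $f_l$ and in $h\in Z$, such that
\begin{equation}\label{Tn}
\big|\big(T_n(f_1,\dots,f_n)h\big)^\wedge\big|\le f_1^\sharp*\cdots*f_n^\sharp*|\hat h|
\end{equation}
and, when $\|f\|_1<1$, the limit \eqref{PQ} exists in $Z$ and
\[
P=\sum_{n\text{ even}}T_n(f,\dots,f),\qquad Q=\sum_{n\text{ odd}}T_n(f,\dots,f).
\]
The bound \eqref{Tn} also holds for the terms of $P\cdot h$ and $Qh$ when $h$ is a vector field. Moreover $T_0\cdot\nabla=\Lambda$.
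\end{lemma}

\begin{proof}
Write $\beta=su$ with $s\in\R$ and $u\in\mathbb S^{d-2}$, which covers each point twice. (The sphere $\mathbb S^0=\{\pm1\}$ carries counting measure.) Then
\[
(Ph,Qh)(\alpha)=\frac\gamma2\int_{\mathbb S^{d-2}}\pv\!\int_\R\frac{(u,\delta f)}{(1+(\delta f)^2)^{d/2}}\,h(\alpha-su)\,\frac{ds}{s}\,du,
\]
where
\[
\delta f=\frac{f(\alpha)-f(\alpha-su)}{s}=\int_0^1u\cdot\nabla f(\alpha-\tau su)\,d\tau,\qquad|\delta f|\le\|f\|_1 .
\]
Expand $(1+y^2)^{-d/2}=\sum_j(-1)^ja_jy^{2j}$. Here $a_j=1$ in 2D and $a_j=(2j+1)!!/(2j)!!$ in 3D. In both cases, using Wallis' integral in 3D,
\begin{equation}\label{wallis}
\frac{\pi\gamma}2\,a_j\int_{\mathbb S^{d-2}}|u_1|^{2j+1}du=1 .
\end{equation}
Let $v_n=u$ if $n=2j$ and $v_n=1$ if $n=2j+1$. We define $T_n$ by putting $(-1)^ja_jv_n\,\delta f_1\cdots\delta f_n$ in place of the fraction above. Recall that $\pv\int e^{-isy}\,ds/s=-i\pi\sgn y$. So, if $f_l$ has frequency $\xi_l$ and $h$ has frequency $\eta$, the symbol of $T_n$ is a power of $i$ times the real quantity
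\[
\frac{\pi\gamma}2\,a_j\int_{\mathbb S^{d-2}}v_n\prod_{l=1}^n(u\cdot\xi_l)\int_{[0,1]^n}\sgn\Big(u\cdot\Big(\eta+\sum_l\tau_l\xi_l\Big)\Big)\,d\tau\,du .
\]
If $n$ is even, take the scalar product with an arbitrary unit vector. For either parity the integrand then has $2j+1$ factors that are linear in $u$. By H\"older's inequality and \eqref{wallis}, the symbol has length at most $|\xi_1|\cdots|\xi_n|$. This is \eqref{Tn}, for scalar or vector $h$. For $n=0$ the symbol is $-i\eta/|\eta|$, so $T_0\cdot\nabla=\Lambda$.

To justify the computation, carry it out on $\varepsilon<|s|<1/\varepsilon$, where the series and integrals converge absolutely. This replaces $\sgn y$ by $\frac2\pi\int_\varepsilon^{1/\varepsilon}\sin(sy)\,ds/s$, which is bounded uniformly in $y$ and $\varepsilon$ and tends to $\sgn y$. Young's inequality and dominated convergence, in the frequencies and in $n$, give the limit in $Z$.
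\end{proof}

Let $r=\|f\|_1<1$. Multiplication by $\nabla f$ or $\nabla^\perp f$ has norm at most $r$ on $Z$. Summing \eqref{Tn}, we obtain the following bounds for operator norms on $Z$:
\begin{equation}\label{norms}
\|P\|,\ \|P\cdot\|\le\frac1{1-r^2},\qquad\|Q\|\le\frac r{1-r^2},\qquad\|\md\|,\ \|\md^*\|\le\frac{2r}{1-r^2}.
\end{equation}
In particular $\mm$ is bounded from $Z^1$ to $Z$. The series converge uniformly on smaller balls, so all these operators depend continuously on $f$, in operator norm, with respect to $\|\cdot\|_1$.

\section{The Equation for the Normal Velocity}\label{secnormal}

We use the jump formula for the gradient of a single layer potential; see \cite[Chapter 2]{CK83} in 3D, while in 2D it is the Plemelj formula. Let $f,h\in C_c^\infty(\R^{d-1})$ and $\nn=(-\nabla f,1)$. Then the field $\me h(x)=\int E(x-X(\beta))h(\beta)\,d\beta$ extends continuously to the graph from above $(+)$ and from below $(-)$, with values
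\begin{equation}\label{jump}
(\me h)^\pm=(Ph,Qh)\pm\frac{\nn}{|\nn|^2}\,h .
\end{equation}
We write $\langle\cdot,\cdot\rangle$ for the scalar product of real functions in $L^2(\R^{d-1})$.

\begin{lemma}\label{green}
Let $r=\|f\|_1<1$. Then $\md$ maps $Z^1$ to itself, and
\begin{align}
\|\nabla\md\Omega\|_Z&\le\frac{3r}{1-r^2}\|\nabla\Omega\|_Z&&\text{for }\Omega\in Z^1,\label{gradD}\\
\mm\md\Omega&=\md^*\mm\Omega&&\text{for }\Omega\in Z^1,\label{calderon}\\
\langle\Omega\pm\md\Omega,\mm\Omega\rangle&\ge0&&\text{for }\Omega\in H^1.\label{positive}
\end{align}
\end{lemma}

\begin{proof}
First let $f,\Omega\in C_c^\infty$, and regard $\Omega$ also as a function on $\R^d$ independent of $x_d$. The double layer potential $\phi=\sum_j\me_j(\nn_j\Omega)$ is harmonic off the graph. At infinity $\phi=O(|x|^{1-d})$ and $\nabla\phi=O(|x|^{-d})$.

For $G$ smooth near the graph and compactly supported along it, Stokes' theorem gives $\int(\nn_j\partial_iG-\nn_i\partial_jG)(X(\beta))\,d\beta=0$. Take $G(y)=E_j(x-y)\Omega(y)$, sum over $j$, and use $\nabla\cdot E=0$. The result is the Biot--Savart formula
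\[
\partial_i\phi=\sum_{j=1}^d\me_j(\nn_j\partial_i\Omega-\nn_i\partial_j\Omega).
\]
By \eqref{jump}, $\phi$ is $C^1$ up to the graph from each side, and
\[
\phi^\pm=\md\Omega\pm\Omega,\qquad
(\nabla\phi)^\pm=\big(Q\nabla\Omega-(P\omega_3)^\perp,\,-P\cdot\nabla\Omega\big)\pm w,
\]
where $w$ is the part of $(\nabla\Omega,0)$ orthogonal to $\nn$. Thus $\nn\cdot(\nabla\phi)^\pm=-\mm\Omega$. The chain rule applied to $\frac12(\phi^++\phi^-)$ gives
\begin{equation}\label{formulaD}
\nabla\md\Omega=Q\nabla\Omega-(P\omega_3)^\perp-(P\cdot\nabla\Omega)\nabla f .
\end{equation}
By density, \eqref{formulaD} holds for all $f$ with $\|f\|_1<1$ and all $\Omega\in Z^1$. With \eqref{norms} it proves \eqref{gradD}. It also shows that $\md\Omega\in Z^1$ depends continuously on $(f,\Omega)$.

Return to smooth data, and let $\psi$ be the double layer potential of a second function $\Psi\in C_c^\infty$. Green's formula on each side of the graph reads
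\[
\int_{\pm(x_d-f)>0}\nabla\phi\cdot\nabla\psi\,dx=\langle\Omega\pm\md\Omega,\mm\Psi\rangle .
\]
Both forms on the right are therefore symmetric and nonnegative, and by density they remain so on $H^1$. Adding and subtracting them, we see that $\langle\Omega,\mm\Psi\rangle$ and $\langle\md\Omega,\mm\Psi\rangle$ are symmetric. Hence
\[
\langle\mm\md\Omega,\Psi\rangle=\langle\md\Omega,\mm\Psi\rangle=\langle\mm\Omega,\md\Psi\rangle=\langle\md^*\mm\Omega,\Psi\rangle .
\]
This proves \eqref{calderon} and \eqref{positive} for $f,\Omega\in C_c^\infty$. The general case follows by continuity.
\end{proof}

\begin{prop}\label{reduction}
Let $\|f\|_1\le c(a)$. The second equation in \eqref{muskat} has a unique solution $\Omega\in Z$, the same for both choices of $Z$. It satisfies $\nabla\Omega\in\fzero$ and $\frac12\mm\Omega=-F(f)$, where
\begin{equation}\label{F}
F(f)=\sum_{j\ge0}(A_\mu\md^*)^j\big(P\cdot\nabla f+\nabla f\cdot Q\nabla f\big).
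\end{equation}
If in addition $f\in H^1$, then $F(f)\in L^2$ and $\langle f,F(f)\rangle\ge0$.
\end{prop}

\begin{proof}
By \eqref{range}, \eqref{norms} and \eqref{gradD}, the operator $A_\mu\md$ has norm less than one on $Z$ and on $Z^1$. So $\Omega=-2\Psi$ with $\Psi=\sum_j(A_\mu\md)^jf$. The series converges in $Z^1$ whenever $f\in Z^1$, which is always the case for $Z=\fzero$. By \eqref{calderon},
\[
\mm\Psi=\sum_{j\ge0}(A_\mu\md^*)^j\mm f .
\]
Since $\nabla^\perp f\cdot\nabla f=0$, the last term of \eqref{M} is absent from $\mm f$, and so $\mm\Psi=F(f)$. If $f\in H^1$, then $\Psi\in H^1$ and $\langle f,F(f)\rangle=\langle\Psi-A_\mu\md\Psi,\mm\Psi\rangle$. This is a convex combination of the two quantities in \eqref{positive}.
\end{proof}

As long as $\|f\|_1\le c(a)$, the system \eqref{muskat} is therefore equivalent to $f_t=-F(f)$, which is \eqref{idea}. We write it as
\begin{equation}\label{evolution}
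f_t+\Lambda f=N(f),\qquad N(f)=\Lambda f-F(f).
\end{equation}

\section{A Priori Estimates on $f$}\label{secf}

\begin{prop}\label{nonlinear}
If $\|f\|_1,\|g\|_1\le r\le c(a)$, then
\begin{align}
\|N(f)-N(g)\|_Z&\le\theta(r)\|\nabla(f-g)\|_Z,\label{lip}\\
\|N(f)\|_1&\le\theta(r)\|f\|_2 .\label{tame}
\end{align}
\end{prop}

\begin{proof}
Say that $G(f)$ has majorant $\sum b_nr^n$ if $G(f)=\sum_{n\ge1}G_n(f,\dots,f)$, where $G_n$ is $n$-linear and
\begin{equation}\label{majorant}
|G_n(f_1,\dots,f_n)^\wedge|\le b_n\,f_1^\sharp*\cdots*f_n^\sharp .
\end{equation}
The function $\nabla f$ has majorant $r$, and a factor $\nabla f$ multiplies a majorant by $r$. By Lemma \ref{expansion}, applying $P$ or $P\cdot{}$ multiplies it by $1/(1-r^2)$, and applying $Q$ multiplies it by $r/(1-r^2)$. Thus $\md^*$ multiplies it by $2r/(1-r^2)$, and \eqref{F} has majorant
\[
\sum_{j\ge0}\Big(\frac{2ar}{1-r^2}\Big)^j\,\frac{r+r^3}{1-r^2}=m(r).
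\]
By \eqref{range} all the series converge absolutely in $\fzero$, so they may be regrouped by degree. The term of degree one is $T_0\cdot\nabla f=\Lambda f$. Hence $N(f)=\sum_{n\ge2}G_n(f,\dots,f)$, where \eqref{majorant} holds with $b_n=m_n$.

For \eqref{lip}, change $f$ into $g$ in one argument of $G_n$ at a time. By Young's inequality each of the $n$ differences has norm at most $m_nr^{n-1}\|\nabla(f-g)\|_Z$. For \eqref{tame}, use $|\xi_1+\dots+\xi_n|\le|\xi_1|+\dots+|\xi_n|$ in \eqref{majorant}, which gives $n$ terms bounded by $m_nr^{n-1}\|f\|_2$. In both cases the sum over $n\ge2$ produces $\theta(r)$.
\end{proof}

Suppose that $v_t+\Lambda v=G$, with $v(0)\in\fzero$ and $\Lambda v,G\in L^1(0,T;\fzero)$. For almost every $\xi$ the function $\hat v(\xi,\cdot)$ is absolutely continuous, and $\partial_t|\hat v|+|\xi||\hat v|\le|\hat G|$. Therefore
\begin{equation}\label{linear}
\|v(t)\|_s+\int_0^t\|v\|_{s+1}\,d\tau\le\|v(0)\|_s+\int_0^t\|G\|_s\,d\tau,\qquad s=0,1 .
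\end{equation}
In what follows $r_0=\|f_0\|_1<c(a)$ and $\sigma=1-\theta(r_0)$. We let $\Pi_\lambda$ be the projection onto the frequencies $|\xi|\le\lambda$, and $\Pi_\infty$ the identity.

\begin{lemma}\label{apriori}
Let $0<\lambda\le\infty$, and let $f\in C([0,T];\fone)\cap L^1(0,T;\ftwo)$ with $f(0)=\Pi_\lambda f_0$. Suppose that $f_t+\Lambda f=\Pi_\lambda N(f)$ for as long as $\|f\|_1\le c(a)$. Then
\begin{equation}\label{decrease}
\|f(t)\|_1+\sigma\int_0^t\|f\|_2\,d\tau\le r_0,\qquad0\le t\le T .
\end{equation}
\end{lemma}

\begin{proof}
If $\|f\|_1$ reached $c(a)$ at a first time $t$, then \eqref{linear} and \eqref{tame}, with $\theta(c(a))=1$, would give $\|f(t)\|_1\le r_0$, a contradiction. So there is no such time, and the same inequalities give $\|f\|_1\le r_0$ on $[0,T]$. Apply them once more with $r=r_0$.
\end{proof}

\section{Uniqueness}\label{secunique}

Let $f$ and $g$ be solutions with datum $f_0$ that satisfy \eqref{decrease}. By Proposition \ref{reduction} both solve \eqref{evolution}. Then \eqref{linear} with $s=0$ and \eqref{lip} with $Z=\fzero$ give
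\[
\|f(t)-g(t)\|_0+\sigma\int_0^t\|f-g\|_1\,d\tau\le0,
\]
so $f=g$.

A solution satisfying \eqref{decrease} has $f_t\in L^1(0,T;\fone)$ by \eqref{tame}, so it is continuous with values in $\fone$. Conversely, a solution in $L^1(0,T;\ftwo)$ with this continuity satisfies \eqref{decrease}, by Proposition \ref{reduction} and Lemma \ref{apriori} with $\lambda=\infty$. This proves all of Theorem \ref{global} except the existence of a solution satisfying \eqref{bounds}.

\section{Regularization and $L^2$ Maximum Principle}\label{secreg}

For $\lambda<\infty$ consider the ordinary differential equation
\[
\partial_tf^\lambda=-\Pi_\lambda F(f^\lambda),\qquad f^\lambda(0)=\Pi_\lambda f_0,
\]
in the real Hilbert space $\Pi_\lambda L^2$. On this space the $L^2$ norm controls the $H^1$ norm and every norm $\|\cdot\|_s$, $s\ge0$. By \eqref{lip} with $Z=L^2$, the vector field is Lipschitz on the open set $\{\|f\|_1<c(a)\}$, so Picard's theorem gives a local solution. It satisfies \eqref{decrease} by Lemma \ref{apriori}, and Proposition \ref{reduction} gives
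\[
\frac{d}{dt}\|f^\lambda\|_{L^2}^2=-2\langle f^\lambda,F(f^\lambda)\rangle\le0 .
\]
The solution thus stays bounded and away from the boundary of the open set. It is therefore global, and it satisfies both inequalities in \eqref{bounds}.

For $\lambda<\lambda'$, the difference $v=f^{\lambda'}-f^\lambda$ solves
\[
v_t+\Lambda v=\Pi_\lambda\big(N(f^{\lambda'})-N(f^\lambda)\big)+(\Pi_{\lambda'}-\Pi_\lambda)N(f^{\lambda'}).
\]
We have $\|(\Pi_{\lambda'}-\Pi_\lambda)h\|_0\le\|h\|_1/\lambda$. So \eqref{linear}, Proposition \ref{nonlinear} and \eqref{decrease} yield
\[
\|v(t)\|_0+\sigma\int_0^t\|v\|_1\,d\tau\le\frac1\lambda\Big(r_0+\theta(r_0)\int_0^t\|f^{\lambda'}\|_2\,d\tau\Big)\le\frac{r_0}{\sigma\lambda}.
\]
Hence $f^\lambda$ converges, as $\lambda\to\infty$, to a limit $f$ in $C([0,T];\fzero)\cap L^1(0,T;\fone)$. By Fatou's lemma on the Fourier side, $f$ satisfies \eqref{bounds} for every $t$. By \eqref{lip}, $\Pi_\lambda N(f^\lambda)\to N(f)$ in $L^1(0,T;\fzero)$. So $f$ solves \eqref{evolution} with datum $f_0$, and by Proposition \ref{reduction} it solves \eqref{muskat}. Theorem \ref{global} is proved. \qed

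\section{Comparison of the Constants}\label{secsize}

\begin{proof}[Proof of Proposition \ref{size}]
Let $\theta_0=2r^2(3-r^2)/(1-r^2)^2$, which is $\theta$ for $a=0$. Differentiating \eqref{m} gives
\[
\theta(r)=\theta_0+\frac{2ar\,(2-2ar+4r^2-8ar^3-6r^4+2ar^5)}{(1-r^2)^2(1-2ar-r^2)^2}.
\]
Thus $\theta-1$ is the rational function displayed in \cite[Theorem 2]{GGPS19}, with $\nu=0$. Its first positive zero is the 2D constant of that paper.

The 3D constant is defined in \cite[Section 5]{GGPS19} by the condition $\Theta(r)<1$, where
\[
\Theta=\frac{2r^2\big(2B_1+(1-r^2)B_2\big)}{(1-r^2)^2}+2arC_5+\frac{ar^3\big(12C_2+2(1-r^2)C_5\big)}{(1-r^2)^2}.
\]
Put $S=r/(1-r^2)$ and $x=aS$. The quantities $B_1,B_2,C_2,C_5$ are explicit positive functions on the range $8x<1$, given in \cite[Section 4]{GGPS19}. If $a=0$, then $B_1=B_2=1$ and $\Theta=\theta_0$, so $k(0)=c(0)$. In general, dropping nonnegative terms from their definitions leaves
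\[
B_1=\frac{1-2x}{1-8x}\ge\frac1{1-6x},\qquad B_2\ge\frac1{1-6x},\qquad arC_5\ge\frac{3x}{1-3x}.
\]
On the other hand $m=(1+r^2)S/(1-2x)$, so
\[
m'=\frac{2rS}{1-2x}+\frac{(1+r^2)S'}{(1-2x)^2}\le\frac{1+\theta_0}{1-4x}.
\]
For $0<x<1/8$ we conclude that
\[
\theta\le\frac{\theta_0}{1-4x}+\frac{4x}{1-4x}<\frac{\theta_0}{1-6x}+\frac{6x}{1-3x}\le\Theta .
\]
If $a>0$, taking $r=k(a)$ gives $\theta(k(a))<1$, that is, $k(a)<c(a)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AMW26} H. Abels, B.-V. Matioc and C. Walker, \emph{Well-posedness of the gravity-driven Muskat problem in the critical Besov space $B^{1+1/p}_{p,1}(\R)$}, arXiv:2612.15014.

\bibitem{BSW14} T. Beck, P. Sosoe and P. Wong, \emph{Duchon--Robert solutions for the Rayleigh--Taylor and Muskat problems}, J. Differential Equations \textbf{256} (2014), 206--222.

\bibitem{CGS16} C. H. A. Cheng, R. Granero-Belinch\'on and S. Shkoller, \emph{Well-posedness of the Muskat problem with $H^2$ initial data}, Adv. Math. \textbf{286} (2016), 32--104.

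\bibitem{CK83} D. Colton and R. Kress, \emph{Integral Equation Methods in Scattering Theory}, Wiley, New York, 1983.

\bibitem{CCGRS16} P. Constantin, D. C\'ordoba, F. Gancedo, L. Rodr\'iguez-Piazza and R. M. Strain, \emph{On the Muskat problem: global in time results in 2D and 3D}, Amer. J. Math. \textbf{138} (2016), 1455--1494.

\bibitem{CCGS13} P. Constantin, D. C\'ordoba, F. Gancedo and R. M. Strain, \emph{On the global existence for the Muskat problem}, J. Eur. Math. Soc. \textbf{15} (2013), 201--227.

\bibitem{CCG11} A. C\'ordoba, D. C\'ordoba and F. Gancedo, \emph{Interface evolution: the Hele-Shaw and Muskat problems}, Ann. of Math. \textbf{173} (2011), 477--542.

\bibitem{CCG13} A. C\'ordoba, D. C\'ordoba and F. Gancedo, \emph{Porous media: the Muskat problem in three dimensions}, Anal. PDE \textbf{6} (2013), 447--497.

\bibitem{Dav84} M. R. Davidson, \emph{An integral equation for immiscible fluid displacement in a two-dimensional porous medium or Hele-Shaw cell}, J. Austral. Math. Soc. Ser. B \textbf{26} (1984), 14--30.

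\bibitem{DR88} J. Duchon and R. Robert, \emph{Global vortex sheet solutions of Euler equations in the plane}, J. Differential Equations \textbf{73} (1988), 215--224.

\bibitem{GGPS19} F. Gancedo, E. Garc\'ia-Ju\'arez, N. Patel and R. M. Strain, \emph{On the Muskat problem with viscosity jump: global in time results}, Adv. Math. \textbf{345} (2019), 552--597; arXiv:1710.11604.

\bibitem{HW08} G. C. Hsiao and W. L. Wendland, \emph{Boundary Integral Equations}, Springer, Berlin, 2008.

\bibitem{MP26} B.-V. Matioc and G. Prokert, \emph{The $N$-dimensional gravity driven Muskat problem}, arXiv:2602.09786.

\bibitem{Ngu22} H. Q. Nguyen, \emph{Global solutions for the Muskat problem in the scaling invariant Besov space $\dot B^1_{\infty,1}$}, Adv. Math. \textbf{394} (2022), 108122.

\bibitem{NP20} H. Q. Nguyen and B. Pausader, \emph{A paradifferential approach for well-posedness of the Muskat problem}, Arch. Ration. Mech. Anal. \textbf{237} (2020), 35--100.

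\bibitem{PS26} N. Patel and N. Shankar, \emph{Global results for the inhomogeneous Muskat problem}, Interfaces Free Bound. \textbf{28} (2026), 367--397.

\bibitem{SCH04} M. Siegel, R. E. Caflisch and S. Howison, \emph{Global existence, singular solutions, and ill-posedness for the Muskat problem}, Comm. Pure Appl. Math. \textbf{57} (2004), 1374--1411.

\end{thebibliography}

\end{document}
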